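\documentclass[aps,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}

\newcommand{\myi}{\text{i}}
\newcommand{\dd}{\text{d}}
\newcommand{\Uo}{U_{\text{o}}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\re}{\text{Re}\,}
\newcommand{\im}{\text{Im}\,}

\begin{document}

\title{A logarithmically corrected WKB law for regular-to-chaotic
tunneling rates}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Complex-path theory predicts that regular states decay at rates
$\gamma\propto\exp(-2\,\im\mathcal S/\hbar)$. We determine how much of this
law holds for the exact rates in any dimension, with all resonances included.
For analytic quantum maps with $D$ coupled modes and almost all frequencies we
prove $\gamma\le\exp[-\hbar^{-1}(\ln 1/\hbar)^{-b}]$ for every $b>D+1$. This
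covers coupled standard maps. For an explicit family we prove that the exponent
$D+1$ is attained, so that no complex path of fixed action describes its
semiclassical limit.
\end{abstract}

\maketitle

\noindent
A particle bound by a one-dimensional barrier escapes at a rate which the WKB
method reads off from a complex trajectory,
\begin{equation}
 \label{WKB}
 \gamma\propto\exp\left(-\frac{2\,\im\mathcal S}{\hbar}\right).
\end{equation}
The action $\mathcal S$ is a classical quantity. Hence $\hbar\ln\gamma$ tends to
a negative constant in the semiclassical limit.

In driven atoms, molecules, and microcavities the confinement is often
dynamical instead. A state sits on a regular island and decays by dynamical
tunneling to the chaotic region \cite{DH}. Mertig, L\"ock, B\"acker,
Ketzmerick, and Shudo \cite{MLBKS} carried Eq.~\eqref{WKB} over to this
situation. Using a fictitious integrable system, they wrote the direct
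tunneling rate of two-dimensional maps as a sum of such terms, and they left
higher dimensions as an open problem. Nonlinear resonances dominate at smaller
$\hbar$ \cite{RAT} and were later included for two-dimensional maps
\cite{RATpaths}. In higher dimensions invariant tori no longer enclose the
island, and tunneling competes with transport along the resonance web
\cite{web}. Quantitative predictions exist there for normal forms with one or
two resonances \cite{FFKB}. For a recent review see Ref.~\cite{Shudo}. These
predictions come without error bounds. Rigorous constructions of long-lived
states on KAM tori and stable periodic orbits reach the accuracy
$\exp(-c/\hbar^{\beta})$ with $\beta<1$ \cite{Popov}. To our knowledge it has
remained open whether the exact rates in higher dimensions have the size
\eqref{WKB}.

In this paper we show that Eq.~\eqref{WKB} survives as an upper bound up to a
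logarithm, and that this logarithm is a real effect. With
$\ell=\ln(1/\hbar)$, the law
\begin{equation}
 \label{law}
 \ln\frac1\gamma=\frac{1}{\hbar\,\ell^{\,D+1+o(1)}}
\end{equation}
gives the fastest decay of the low-lying regular states that analytic maps with
$D$ coupled modes allow for almost all frequencies. We first prove the upper
bound, Eq.~\eqref{upper}, and apply it to coupled standard maps. We then
exhibit, for every $D\ge1$, a map which obeys Eq.~\eqref{law}. Both results
concern exact eigenvalues of the open system.

We consider $d$ modes with $[a_i,a_j^\dagger]=\hbar\delta_{ij}$, actions
$\hat I_i=a_i^\dagger a_i=\hbar N_i$, and number states $|n\rangle$. We write
$|n|=\sum_i|n_i|$, $\cN=\sum_iN_i$, $\Pi_L$ for the projector onto $|n|\le L$,
and $\rho=\sqrt{2\hbar L}$. The inverse of $h=2\pi\hbar$ runs through the
integers, and $C,c>0$ are constants independent of $\hbar$.

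A \emph{word} of length $j$ is a product of $j$ ladder operators. It shifts $n$
by a vector $k$, its \emph{charge}. A word $w$ of length $j\le L$ satisfies
\begin{equation}
 \label{word}
 \|w\Pi_L\|\le\rho^j,\qquad e^{\cN}we^{-\cN}=e^{k_1+\dots+k_d}\,w .
\end{equation}
For a linear combination $A$ of words of length $j$, let $|A|$ be the smallest
possible sum of the moduli of its coefficients. If $B$ has length $j'$, the
Leibniz rule shows that $\{A,B\}=\myi[A,B]/\hbar$ has length $j+j'-2$ and
\begin{equation}
 \label{bracket}
 |\{A,B\}|\le jj'\,|A|\,|B| .
\end{equation}
An \emph{analytic kick} is a self-adjoint operator $W$, defined on all number
states, with Hermitian Taylor terms $W_j$ of length $j\ge3$ such that
\begin{equation}
 \label{kick}
 |W_j|\le C^j,\qquad
 \Big\|\Big(W-\sum_{j\le L}W_j\Big)\Pi_L\Big\|\le(C\rho)^L
\end{equation}
for all large $L$ with $\rho\le1$.

The quantum maps are finite products of such kicks with a rotation
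$U_0=e^{-\myi\omega\cdot N}$,
\begin{equation}
 \label{map}
 U=e^{-\myi\hbar^{K}W'/\hbar}\prod_\alpha e^{-\myi W^{(\alpha)}/\hbar}\;U_0,
 \quad K=2d+5 .
\end{equation}
The weak kick $W'$ may be zero. The frequencies $\omega$ range over an open
subset of $\mathbb R^d$. The Taylor terms may depend on $\omega$, provided they
are holomorphic and obey the same bound in a fixed complex neighborhood. The
map has $D\ge1$ \emph{coupled modes} if all charges in the Taylor terms of the
$W^{(\alpha)}$ lie in $\mathbb Z^D\times\{0\}$. One may always take $D=d$.

As in Ref.~\cite{MLBKS}, the chaotic region is made absorbing. We set
$\Uo=PUP$, where the orthogonal projector $P$ satisfies
\begin{equation}
 \label{opening}
 \|(1-P)\Pi_L\|\le(C\rho)^L,\qquad
 \text{tr}\,\Uo^\dagger\Uo\le C\hbar^{-d}
\end{equation}
for the same range of $L$. An eigenvalue $\mu$ of $\Uo$ has the rate
$\gamma=-2\ln|\mu|$.

\medskip\noindent
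\textbf{Result 1.} \emph{Let $b>D+1$. For almost every $\omega$ and all
sufficiently large $1/h$, each $m$ with $|m|\le\hbar^{-1}\ell^{-b}$ labels a
normalized regular state $\psi_m$ and a distinct eigenvalue of $\Uo$ with rate
\begin{equation}
 \label{upper}
 \gamma_m\le\exp\left(-\frac{1}{\hbar\,\ell^{\,b}}\right).
\end{equation}
The same bound holds for every normalized eigenvector whose overlap with
$\psi_m$ is at least $\hbar^d$. For fixed $m$,
$\|\psi_m-|m\rangle\|\to0$.}
\medskip

The proof has five steps. Its main point is that a normal form of only
\emph{polynomial} accuracy suffices, if its remainder is controlled together
with the weight $e^{\cN}$.

(i) \emph{Normal form.} Fix $D<\tau<b-1$. Almost every $\omega$ lies in one of
countably many compact sets on which
$|e^{\myi k\cdot\omega}-1|\ge c|k|^{-\tau}$ for all nonzero
$k\in\mathbb Z^D\times\{0\}$. We fix one such set and put
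\[
 M=\lceil\ell\rceil,\quad L=\lceil7\hbar^{-1}\ell^{-b}\rceil,\quad
 r=c_0M^{-\tau-1},
\]
with a small constant $c_0$. Then $\rho^2=o(r)$. We cover the set by
$O(r^{-d})$ cubes of side $r$ centered in it, and let $\omega$ vary over the
complex polydisc of radius $r$ about one center. There
$1+|e^{\myi k\cdot\omega}-1|^{-1}\le\Lambda=CM^\tau$ for the above $k$ with
$|k|\le M$.

Regard the kicks as a piecewise constant Hamiltonian $H_0(t)+H_0'(t)$ on
$0\le t\le1$, where $H_0'$ is the weak kick including its factor $\hbar^K$.
Replace it by its Taylor series and attach $\zeta^{j-2}$ to the terms of
length $j$, so that all operations make sense as formal series in $\zeta$.
For a series with components $A_{jk}$ of length $j$ and charge $k$ define
\[
 \|A\|_R=\sum_{j,k}R^j\sup_{t,\omega}|A_{jk}| .
\]
For $j=3,\dots,M$ in turn, let $Y$ be the part of the current Hamiltonian $H$
with length $j$ and nonzero charge. Define $X=X_j$ by its charge components
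\[
 X^{(k)}(t)=\int_0^tY^{(k)}\dd t'
 +\frac{1}{e^{\myi k\cdot\omega}-1}\int_0^1Y^{(k)}\dd t' .
\]
For real $\omega$ it is Hermitian. Moreover $\dot X=Y$ and
$X(0)U_0=U_0X(1)$. The change of frame $e^{-\myi X(t)/\hbar}$ therefore
conjugates the map by $e^{-\myi X(1)/\hbar}$. With $\cL=\{X,\cdot\}$ it replaces
$H'$ by $e^{\cL}H'$ and $H$ by
\begin{equation}
 \label{step}
 H_{\text{new}}=e^{\cL}(H-Y)
 +\sum_{l\ge1}\Big[\frac1{l!}-\frac1{(l+1)!}\Big]\cL^lY .
\end{equation}
This removes $Y$ and otherwise changes only terms longer than $j$.

Let $y(R)=\|Y\|_R$, a monomial of degree $j$. By Eq.~\eqref{bracket}, $\cL$ is
majorized coefficientwise by $\Lambda y'(R)\partial_R$. Let $R(\sigma)$ solve
$\dd R/\dd\sigma=\Lambda y'(R)$ backwards from the current radius $R(1)$, and
put $\Delta=\int_0^1y(R(\sigma))\dd\sigma$. At radius $R(0)$ the two terms of
Eq.~\eqref{step} are bounded by $\|H\|_{R(1)}-y(R(1))$ and $y(R(1))-\Delta$.
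Hence
\begin{equation}
 \label{budget}
 \begin{split}
 &\|H_{\text{new}}\|_{R(0)}\le\|H\|_{R(1)}-\Delta,\qquad
 \|X\|_{R(0)}\le\Lambda\Delta,\\
 &R(1)^2-R(0)^2=2j\Lambda\Delta ,
 \end{split}
\end{equation}
and $\|e^{\cL}H'\|_{R(0)}\le\|H'\|_{R(1)}$.

For $j=3$ we can use a fixed radius and $\Lambda=O(1)$. Words of odd length
have nonzero charge, so afterwards $\|H\|_R\le CR^4$ and $\|X_3\|_R\le CR^3$
for small $R$. We run the remaining steps starting from $R=\sqrt r$. By
Eq.~\eqref{budget} their $\Delta$'s sum to at most $Cr^2$. Thus $R^2$ decreases
in total by at most $2M\Lambda Cr^2\le3r/4$, if $c_0$ is small. At radius
$\sqrt r/2$ we obtain $\|H\|\le Cr^2$ and $\sum_{j\ge4}\|X_j\|\le r$.

The terms of the final $H$ of length at most $M$ form a diagonal operator
$Z(t)$. Passing to the smaller radius $e\rho$ multiplies the bound on the other
terms by $(2e\rho/\sqrt r)^M$, which is below every power of $\hbar$.
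Altogether,
\begin{equation}
 \label{nf}
 \begin{split}
 &\sum_j\|X_j\|_{e\rho}=o(\rho^2),\qquad \|H\|_{e\rho}\le C\rho^4,\\
 &\|H+H'-Z\|_{e\rho}\le C\hbar^K .
 \end{split}
\end{equation}

(ii) \emph{Separation of levels.} The diagonal part has the quasi-energies
$E_n=\omega\cdot n+z_n$ with
$z_n=\hbar^{-1}\int_0^1\langle n|Z|n\rangle\dd t$. The diagonal element of a
word of charge zero and length $j$ is a product of $j/2$ factors
$\hbar(n_i+\text{const})$, each of modulus at most $\rho^2$. So for
$|n|,|m|\le L$, Eq.~\eqref{nf} gives
\[
 |z_n-z_m|\le C\rho^2\|n-m\|_\infty
\]
on the whole polydisc. By Cauchy's estimate the $\omega$-derivatives of
$z_n-z_m$ on the real cube are $O(\rho^2/r)\|n-m\|_\infty$, which is
$o(\|n-m\|_\infty)$. For the index $i$ that maximizes $|n_i-m_i|$, the
derivative $\partial(E_n-E_m)/\partial\omega_i$ therefore equals
$(n_i-m_i)[1+o(1)]$. Consequently the condition
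\begin{equation}
 \label{gap}
 |e^{-\myi E_n}-e^{-\myi E_m}|\ge\delta=\hbar^{2d+3}
\end{equation}
fails, for given $n\ne m$, on a part of the cube of measure at most $C\delta$.
Summing over at most $\hbar^{-2d}$ pairs and over the cubes gives a measure
below $\hbar^2$. This is summable over $1/h$. By the Borel--Cantelli lemma,
Eq.~\eqref{gap} holds for all pairs, almost every $\omega$, and all large
$1/h$. From now on $\omega$ is real and has this property.

(iii) \emph{Localization.} We turn each formal series $A$ into the matrix
$\sum_{j\le L}\zeta^{j-2}\Pi_LA_j\Pi_L$. Let $\cU(\zeta)$ and $\cV(\zeta)$ be
the maps generated in this way by $H_0+H_0'$ and by $H+H'$, each including
$U_0$. Let $\cG(\zeta)$ be the product of the truncated conjugations
$e^{-\myi X_j(1)/\hbar}$, $j=3,\dots,M$. At $\zeta=1$, which is understood when
no argument is shown, all three are unitary on the range of $\Pi_L$.

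By Eqs.~\eqref{word} and \eqref{nf}, a Dyson expansion about $Z$ gives
$\cV=\text{diag}(e^{-\myi E_n})+\cE$ with
\[
 \|\cE\|+\|e^{\cN}\cE e^{-\cN}\|\le C\hbar^{K-1}=C\hbar\delta .
\]
So $\cV$ has an eigenvalue $\lambda_m$ within $C\hbar\delta$ of
$e^{-\myi E_m}$. Let $\varphi_m$ be a normalized eigenvector and
$\varphi_m^\perp$ its part orthogonal to $|m\rangle$. The eigenvalue equation
and Eq.~\eqref{gap} give $\|\varphi_m^\perp\|\le C\hbar$ and
$\|e^{\cN}\varphi_m^\perp\|\le C\hbar\|e^{\cN}\varphi_m\|$. For $|m|\le L/4$
it follows that
\begin{equation}
 \label{decay}
 \|e^{\cN}\varphi_m\|\le2e^{|m|}\le2e^{L/4}.
\end{equation}
This is the weighting argument of Combes and Thomas \cite{CT}, applied in
action space.

(iv) \emph{Return to the original map.} Every generator of $\cU$, $\cV$, and
$\cG$ has $\|A\|_{e\rho}/\hbar=o(L)$, also after summing over the $X_j$. Hence
these maps have norm $e^{o(L)}$ for $|\zeta|\le e$. At $\zeta=1$ the same holds
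after conjugation with $e^{\cN}$, at all intermediate times.

The coefficient of $\zeta^l$ in $(\cU\cG-\cG\cV)\Pi_{L/2}$ is built from words
of total length at most $3l$. For $l\le L/6$ it is not affected by the
truncation, so it vanishes by step (i). The Schwarz lemma on $|\zeta|\le e$
then gives
\[
 \|(\cU\cG-\cG\cV)\Pi_{L/2}\|\le\epsilon_L,\qquad
 \epsilon_L=e^{-L/6+o(L)} .
\]
Below, powers of $\hbar$ are absorbed into $\epsilon_L$. Set
$\psi_m=\cG\varphi_m$. Equation~\eqref{decay} implies
$\|(1-\Pi_{L/2})\varphi_m\|\le2e^{-L/4}$, and therefore
$\|(\cU-\lambda_m)\psi_m\|\le\epsilon_L$.

During the truncated evolution of $\psi_m$ the state $\psi$ satisfies
$\|e^{\cN}\psi\|\le e^{L/4+o(L)}$. On such a state a kick differs from its
truncation by at most $(C\rho)^L+Ce^{-L}\|e^{\cN}\psi\|$, by
Eqs.~\eqref{word} and \eqref{kick}. Duhamel's formula thus yields
$\|(U-\lambda_m)\psi_m\|\le\epsilon_L$. With Eq.~\eqref{opening} and the
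unitarity of $U$,
\begin{equation}
 \label{quasimode}
 \|(\Uo-\lambda_m)\psi_m\|+\|(\Uo^\dagger-\bar\lambda_m)\psi_m\|
 \le\epsilon_L .
\end{equation}
For fixed $m$ we have
$\|(\cG-1)|m\rangle\|\le\hbar^{-1}\sum_j\|X_j\|_R$ with $R^2=\hbar(|m|+M)$.
This is $O(\hbar^{1/2}\ell^C)$, because all lengths are at least three. So
$\psi_m\to|m\rangle$ for a suitable phase.

(v) \emph{Exact eigenvalues.} We pass from approximate to true eigenvalues in
the spirit of Ref.~\cite{TZ}. Davies and Simon \cite{DS} proved that an
$n\times n$ contraction $A$ obeys, for $|\lambda|=1$,
\begin{equation}
 \label{DS}
 \|(\lambda-A)^{-1}\|\le
 \frac{\cot(\pi/4n)}{\text{dist}(\lambda,\text{spec}\,A)} .
\end{equation}
Let $n_0=C\hbar^{-d}$ be the bound in Eq.~\eqref{opening}. The generalized
eigenvectors of $\Uo$ with $|\mu|\ge1/2$ span a space of dimension at most
$4n_0$. With respect to this space $\Uo$ is block triangular, and
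Eq.~\eqref{DS} applies to the first diagonal block.

The second block $A_2$ is a contraction with spectral radius below $1/2$.
Carleman's inequality \cite{DunSch} states that
$\|\det_2(1-A)\,(1-A)^{-1}\|\le\exp[(1+\text{tr}\,A^\dagger A)/2]$. It bounds
the resolvent of $A_2$ by $e^{Cn_0}$ on the circle of radius $3/4$. Hence
$\|A_2^t\|\le\min\{1,(3/4)^te^{Cn_0}\}$, and the resolvent of $A_2$ on the unit
circle is at most $Cn_0$. Together,
\[
 \|(\lambda_m-\Uo)^{-1}\|\le
 Cn_0^2/\text{dist}(\lambda_m,\text{spec}\,\Uo).
\]
By Eq.~\eqref{quasimode} some eigenvalue lies within $\epsilon_L$ of
$\lambda_m$. Since $|\lambda_m|=1$ and $L\ge7\hbar^{-1}\ell^{-b}$, this gives
Eq.~\eqref{upper}. These eigenvalues are distinct by Eq.~\eqref{gap}. Finally,
if $\Uo u=\mu u$ with $\|u\|=1$, then Eq.~\eqref{quasimode} gives
$|\mu-\lambda_m|\,|\langle\psi_m|u\rangle|\le\epsilon_L$. This completes the
proof of Result~1.

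As an application we take $d$ coupled standard maps on $L^2(\mathbb R^d)$,
\begin{equation}
 \label{standard}
 \begin{split}
 U&=e^{-\myi V(q)/\hbar}\,e^{-\myi p^2/2\hbar},\\
 V(q)&=-\sum_i\frac{\kappa_i}{(2\pi)^2}\cos(2\pi q_i)+V_{\text c}(q).
 \end{split}
\end{equation}
The coupling $V_{\text c}$ is periodic and real analytic with
$\nabla V_{\text c}(0)=0$. It need not be small. Let $P$ restrict to the cube
$|q_i|\le q_{\text b}$. We assume that the fixed point is elliptic, so that the
Hessian of $V$ has eigenvalues $2-2\cos\omega_i$ with $0<\omega_i<\pi$. In its
principal axes the linearized map multiplies
\[
 a_i=\frac{q_i\sin\omega_i+\myi[p_i+(1-\cos\omega_i)q_i]}
 {\sqrt{2\sin\omega_i}}
\]
by $e^{-\myi\omega_i}$. Up to a phase, $U=e^{-\myi W(q)/\hbar}U_0$, where $W$
is $V$ minus its quadratic Taylor polynomial.

The Taylor remainder of order $L$ is at most $(C|q|)^{L+1}$ on all of
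$\mathbb R^d$, and $1-P\le(|q|/q_{\text b})^{L+1}$. Equation~\eqref{word}, with
$3L$ in place of $L$, gives $\||q|^{L+1}\Pi_L\|\le(C\rho)^{L+1}$. The kernel of
$U$ has modulus $h^{-d/2}$. So Eqs.~\eqref{kick} and \eqref{opening} hold.
Outside a null set of $\kappa$, the map $\kappa\mapsto\omega$ is a local
analytic diffeomorphism. Indeed, the discriminant of the characteristic
polynomial of the Hessian and the Jacobian of its coefficients are polynomials
in $\kappa$, whose leading parts are powers of the Vandermonde determinant.
Result~1 therefore applies with $D=d$.

A lower bound follows because $\Uo$ is a finite Fourier transform, up to
unimodular factors. Thus $\|\Uo\|^2=\Lambda_0^d$, where $\Lambda_0$ is the
largest prolate spheroidal eigenvalue for the parameter
$x=q_{\text b}^2/\hbar$. It obeys $1-\Lambda_0\sim4\sqrt{\pi x}\,e^{-2x}$
\cite{Fuchs}. For almost every elliptic $\kappa$, fixed $m$, any $b>d+1$, and
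large $1/h$ we conclude
\begin{equation}
 \label{twosided}
 \exp\left(-\frac{2q_{\text b}^2}{\hbar}\right)\le\gamma_m\le
 \exp\left(-\frac1{\hbar\,\ell^{\,b}}\right).
\end{equation}

We now show that the logarithm in Eq.~\eqref{upper} is necessary and that its
power is optimal. Take $d=D+2$ modes, labeled $1,\dots,D,A,B$, with classical
amplitudes $z_i$. Write $z=(z_1,\dots,z_D)$ and
$\omega'=(\omega_1,\dots,\omega_D)$. Define
\begin{align*}
 f&=\im f_+,\qquad f_+=\sum_{j\in\mathbb N_0^D}4^{-|j|}z^j,\\
 g&=\re\sum_{n\ge0,\;n'\ge3}
 \Big(\frac{z_Az_1\cdots z_D}{4^{D+1}}\Big)^{n}\Big(\frac{z_B}4\Big)^{n'}.
\end{align*}
Multiply both functions by a cutoff $\chi(|z_i|)$ in each of their variables.
Here $\chi$ is smooth, $0\le\chi\le1$, $\chi=1$ on $[0,3]$, and $\chi=0$ beyond
$7/2$. Let $\hat f$ and $\hat g$ be the anti-Wick quantizations, i.e., the
averages of coherent-state projectors weighted with $f$ and $g$. The map is
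\begin{equation}
 \label{example}
 U=e^{-\myi\xi\hbar^{K-1}\hat g}\,e^{-\myi\hat I_B\hat f/\hbar}\,
 e^{-\myi\hat I_A(\hat I_1+\dots+\hat I_D)/\hbar}\,U_0 ,
\end{equation}
and $P$ projects onto $\hat I_i\le1$ for all $d$ modes. The cutoffs thus lie
inside the absorbing region.

Anti-Wick quantization turns monomials into words, and it satisfies
$\|\hat s\psi\|^2\le\langle\psi|\widehat{|s|^2}|\psi\rangle$ for any symbol
$s$. Hence Eq.~\eqref{kick} follows as for the standard map, and $U$ has $D$
coupled modes. The conserved action $I_A$ tunes their frequencies, and $I_B$
sets the strength of their interaction. We borrow this classical mechanism from
Fayad's Lyapunov unstable equilibria \cite{Fayad}.

\medskip\noindent
\textbf{Result 2.} \emph{For almost every
$(\omega,\xi)\in(0,2\pi)^d\times(0,1)$ and all sufficiently large $1/h$, the
open map belonging to Eq.~\eqref{example} has an eigenvector which tends to
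$|0\rangle$ and whose rate obeys Eq.~\eqref{law}.}
\medskip

Once this eigenvector is found, Result~1 bounds its rate from above for every
$b>D+1$. The eigenvector and the lower bound are obtained in five steps. At
$\xi=0$ the map splits into blocks with fixed $(n_A,n_B)$, each of the form
$e^{-\myi\theta}U_*$ with $\theta=n_A\omega_A+n_B\omega_B$. The operator $U_*$
acts on the first $D$ modes and does not depend on $\omega_A$ or $\omega_B$.
Probabilities below refer to the uniform distribution of the parameters.

(i) \emph{A resonance channel near the fixed point.} Let $Q$ be the largest
power of two below $\ell/(\ln\ell)^2$. Consider the points
$k\cdot\omega'/2\pi$ mod $1$ with integer $k\in[Q,2Q)^D$. By the
Erd\H os--Tur\'an inequality \cite{KN}, their number in any interval differs
from $Q^D$ times its length by at most
\[
 C+C\sum_{n=1}^{Q^D}\frac1n\prod_{i=1}^D
 \Big|\sum_{k_i=Q}^{2Q-1}e^{\myi nk_i\omega_i}\Big| .
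\]
The mean of this expression is $O(\ln^{D+1}Q)$. By Markov's inequality and
Borel--Cantelli it is below $\ln^{D+3}Q$ for almost every $\omega'$ and all
large $Q$. So there are such a $k$ and an integer $p$ for which
$p-k\cdot\omega'/2\pi$ lies between two and four times $Q^{-D}\ln^{D+3}Q$. Put
\begin{equation}
 \label{channel}
 I_*=\frac{2\pi p-k\cdot\omega'}{|k|}=\ell^{-D-1+o(1)} .
\end{equation}
Divide $(k,p)$ by its greatest common divisor, which leaves $I_*$ unchanged.
The frequencies $\tilde\omega_i=\omega_i+I_*$ satisfy
$k\cdot\tilde\omega=2\pi p$.

Almost every $\omega'$ obeys $|e^{\myi j\cdot\omega'}-1|\ge c|j|^{-D-1}$ for
$j\neq0$. Since $I_*\to0$, this forces $|k|\to\infty$. It also gives
\begin{equation}
 \label{divisor}
 |e^{\myi j\cdot\tilde\omega}-1|\ge\ell^{-C}
 \quad\text{for } |j|\le2\ell^2,\ j\notin\mathbb Zk .
\end{equation}
To see this, note that $|k|\,j\cdot\tilde\omega=j'\cdot\omega'$ mod $2\pi$ with
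$j'=|k|j-(\sum_ij_i)k$. This settles the case $j'\ne0$. If $j'=0$, then $j$ is
a rational multiple of $k$ whose reduced denominator exceeds one and divides
every $k_i$. That denominator is prime to $p$, so $j\cdot\tilde\omega$ is at
least $2\pi/|k|$ away from $2\pi\mathbb Z$.

We select the two blocks with $n_A=\lfloor I_*/\hbar\rfloor$ and
$n_B=\lceil\hbar^{-9/10}\rceil$ or $\lceil\hbar^{-9/10}\rceil+1$. In each of
them $U_*$ is a rotation by $\tilde\omega+O(\hbar)$ followed by the kick
$\varepsilon\hat f$, with $\varepsilon=\hbar n_B\sim\hbar^{1/10}$.

(ii) \emph{Escape along the channel.} Let
$\varphi_*=|n_A,\dots,n_A\rangle$, and let
$\Psi_t=(1-P)U_*(PU_*)^{t-1}\varphi_*$ be the amplitude absorbed at step $t$.
We claim that
\begin{equation}
 \label{escape}
 \|\Psi_t\|\ge\hbar\quad\text{for some } t\le T=\hbar^{-1/5}.
\end{equation}
Let $F$ be the classical map of the block. For $|z_i|\le3$ its kick is the
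time-$\varepsilon$ flow of $\dot z_i=\overline{\partial_if_+}/2$. We follow the
monomial $\Gamma=z^k$ over $T_0=\lceil\hbar^{-1/20}\rceil$ steps, starting in
the polydisc $\mathcal D=\{|z_i|\le2\}$. Because $|k|=O(\ell/\ln^2\ell)$, the
function $\Gamma$ and its derivatives of fixed order are at most
$\hbar^{-o(1)}$ on bounded sets.

To first order in $\varepsilon$, step $l$ adds to $\Gamma$ the amount
\[
 \frac\varepsilon2\sum_j4^{-|j|}e^{\myi l(j-k)\cdot\tilde\omega}
 \sum_ik_ij_i\,z^{k-e_i}\bar z^{\,j-e_i},
\]
with unit vectors $e_i$. The error per step is
$O(\varepsilon^2T_0\hbar^{-o(1)})$. We sum over $l\le T_0$. The terms with
$|j|>\ell^2$ are negligible. The others with $j\notin\mathbb Zk$ give geometric
sums bounded through Eq.~\eqref{divisor}. The terms $j=2k,3k,\dots$ are smaller
than the term $j=k$ by a factor $O(2^{-|k|})$. Since
$\varepsilon T_0^2=O(1)$, we find
\begin{equation}
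 \label{drift}
 \begin{split}
 \Gamma\circ F^{T_0}-\Gamma={}&[1+o(1)]\,\frac{\varepsilon T_0}{2\cdot4^{|k|}}
 \sum_ik_i^2|z^{k-e_i}|^2\\
 &+O(\varepsilon\hbar^{-o(1)}).
 \end{split}
\end{equation}
Put $x_0=(\hbar n_A)^{|k|/2}/4$, which is $\hbar^{o(1)}$. Where
$\re\Gamma\ge x_0$ in $\mathcal D$, the sum is at least $x_0^2/4$. There
$\re\Gamma$ increases by at least $\hbar^{1/20+o(1)}$.

Choose a smooth convex function $\vartheta$ which vanishes up to $1$, is
positive beyond $1$, and is linear beyond $2$. Set
$\Theta=\vartheta(\re\Gamma/x_0)\prod_i\chi(|z_i|)$. Convexity gives
$x\vartheta'(x)\ge\vartheta(x)$, and hence
\[
 \Theta\circ F^{T_0}\ge(1+v)\Theta\ \text{ on }\mathcal D,\qquad
 v=\hbar^{1/20+o(1)} .
\]
Let $y_t$ be the mean of $\Theta$ in the Husimi distribution of
$U_*^t\varphi_*$. At $t=0$ this distribution is rotation invariant and has a
weight bounded away from zero in $\hbar n_A\le|z_i|^2\le4$. There
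$|\Gamma|\ge4x_0$, so $y_0\ge c$.

Suppose that Eq.~\eqref{escape} fails. Then
$\|(1-P)U_*^t\varphi_*\|\le\hbar^{4/5}$ for $t\le T$, and the Husimi weight
outside $\mathcal D$ is $O(\hbar^{4/5})$. By Egorov's theorem \cite{Zworski},
one step of $U_*$ transports an observable by $F$, with an operator-norm error
of $O(\hbar)$ times finitely many derivatives of the observable. As
$\varepsilon T_0\le1$, the derivatives of $\Theta\circ F^l$ with $l\le T_0$ are
at most $\hbar^{-o(1)}$. Therefore
\[
 y_{t+T_0}\ge(1+v)y_t-\hbar^{4/5-o(1)} .
\]
By induction $y_t$ grows by a factor $1+v/2$ every $T_0$ steps. Before time $T$
it reaches $\exp(\hbar^{-1/10+o(1)})$. This contradicts
$\sup\Theta\le\hbar^{-o(1)}$ and proves Eq.~\eqref{escape}.

(iii) \emph{No destructive interference.} Consider the rational function
\[
 \Psi(\eta)=\sum_{t\ge1}\eta^t\Psi_t
 =(1-P)\,\eta U_*(1-\eta PU_*)^{-1}\varphi_* .
\]
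Its mean square on the unit circle is $\sum_t\|\Psi_t\|^2\le1$. By
Eq.~\eqref{escape} and Cauchy's estimate, $\|\Psi(\eta_0)\|\ge\hbar/4$ at some
point with $|\eta_0|=1-1/T$. The function $\ln\|\Psi\|$ is subharmonic, and the
Poisson kernel of $\eta_0$ lies between $1/(2T)$ and $2T$. Against this kernel
the positive part of $\ln\|\Psi\|$ averages to at most $\frac12\ln(1+2T)$. So
the negative part has mean at most $CT\ell$ on the circle. It follows that
\begin{equation}
 \label{flux}
 \|\Psi(e^{-\myi\theta})\|\ge\exp(-\hbar^{-9/10})
\end{equation}
except with probability $C\ell\hbar^{7/10}$. As $n_A\ne0$, the phases $\theta$
of the two selected blocks are independent and uniform modulo $2\pi$. Both
blocks fail with probability at most $C\ell^2\hbar^{7/5}$, which is summable.
For almost every $(\omega_A,\omega_B)$ and large $1/h$ we can thus choose a
block that satisfies Eq.~\eqref{flux}.

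(iv) \emph{The eigenvector.} At $\xi=0$ the state $|0\rangle$ is an eigenvector
of $\Uo$ and $\Uo^\dagger$ with eigenvalue one. The rest of the block $(0,0)$
is diagonal, with eigenvalues at distance at least $c\hbar^{D+1}$ from one.
Each of the other $O(\hbar^{-2})$ blocks of $\Uo$ is a contraction of size
$O(\hbar^{-D})$ times a uniformly distributed phase. By Eq.~\eqref{DS}, its
resolvent at one exceeds $\hbar^{-2d}$ with probability $O(\hbar^4)$.
Borel--Cantelli gives, almost surely for large $1/h$,
$\|(1-\Uo)^{-1}\|\le\hbar^{-2d}$ on the complement of $|0\rangle$.

For complex $|\xi|\le1/\hbar$ the weak kick changes $\Uo$ only by
$O(\hbar^{2d+3})$. Hence there is a holomorphic eigenvector
$u(\xi)=|0\rangle+o(1)$ with $\langle0|u\rangle=1$. Its absorbed part
$\Phi(\xi)=(1-P)Uu(\xi)$ is holomorphic, with $\|\Phi\|\le2$ and $\Phi(0)=0$.
For real $\xi$ its eigenvalue $\mu$ satisfies
\begin{equation}
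 \label{rate}
 \gamma\ge1-|\mu|^2=\|\Phi\|^2/\|u\|^2 .
\end{equation}

Only one monomial of $g$ connects $|0\rangle$ to the chosen block. The
component of $\hat g|0\rangle$ in that block is $g_*\varphi_*$. A mode raised
to level $n$ contributes $4^{-n}\sqrt{\hbar^nn!}$, times an average of $\chi$
which exceeds $1/2$. So
\[
 g_*\ge2^{-d-1}\Big(\frac{\hbar n_A}{16e}\Big)^{(D+1)n_A/2}
 \Big(\frac{\hbar n_B}{16e}\Big)^{n_B/2}.
\]
Differentiating the eigenvalue equation at $\xi=0$ gives, in this block,
\begin{align*}
 u'(0)&=-\myi\hbar^{K-1}g_*\,(1-e^{-\myi\theta}PU_*)^{-1}\varphi_*,\\
 \Phi'(0)&=-\myi\hbar^{K-1}g_*\,\Psi(e^{-\myi\theta}).
\end{align*}
With Eqs.~\eqref{channel} and \eqref{flux} we arrive at
\begin{equation}
 \label{firstorder}
 \|\Phi'(0)\|\ge e^{-S},\qquad S=\hbar^{-1}\ell^{-D-1+o(1)} .
\end{equation}

(v) \emph{All orders in $\xi$.} Higher orders need not be small compared with
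the first. We exclude cancellations by a minimum-modulus argument of Cartan's
type. Let $\Xi(\xi)$ be the component of $\Phi(\xi)/\xi$ along $\Phi'(0)$. Then
$|\Xi|\le1$ for $|\xi|\le1/\hbar$, and $|\Xi(0)|\ge e^{-S}$. By Jensen's formula
$\Xi$ has at most $2S/\ell$ zeros in the disc $|\xi|<\hbar^{-1/2}$.

Divide $\Xi$ by the Blaschke product of these zeros for that disc. The quotient
has no zeros there and is bounded by one. By Harnack's inequality its modulus
is at least $e^{-2S}$ on $(0,1)$. If $\xi\in(0,1)$ is at distance at least
$\hbar^3$ from all zeros, each Blaschke factor has modulus at least $\hbar^4$,
so their product is at least $e^{-8S}$. The excluded $\xi$ have measure below
$\hbar^2$. For almost every $\xi$ and large $1/h$, Eq.~\eqref{rate} therefore
gives
\[
 \gamma\ge\tfrac14\,\xi^2e^{-20S}.
\]
Together with Result~1 and Fubini's theorem, this proves Result~2.

Several remarks are in order:
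(a) Equation~\eqref{law} implies $\hbar\ln\gamma\to0$. For the map
\eqref{example}, no finite sum of terms \eqref{WKB} with power-law prefactors
and imaginary actions bounded away from zero can reproduce the rate. The
formula of Ref.~\cite{MLBKS} therefore has no general extension to the
semiclassical limit in higher dimensions. This does not affect its accuracy for
direct tunneling in two-dimensional maps.
(b) The proof suggests a simple picture. A resonance becomes effective once its
strength exceeds a power of $\hbar$, i.e., up to an order of about $\ell$. The
state tunnels only as far as the nearest such channel, at the action $I_*$, and
covers the remaining distance by classical drift.
(c) The explicit $\hbar$ in the weak kick can be removed. Add a mode $C$ and
replace $\hbar^K\hat g$ by $\hat I_C^K\hat g$. This quantizes a fixed classical
map with $D+3$ degrees of freedom, and its invariant sector $n_C=1$ is
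Eq.~\eqref{example} up to a phase. So Eq.~\eqref{law} holds for a regular state
of an $\hbar$-independent system with as few as four degrees of freedom.
(d) The operator $Z$ takes the place of the fictitious integrable system. Its
order grows like $\ell$, and the results do not depend on any choice of it.
Step (i) of Result~1 is a variant of known classical and quantum normal-form
estimates \cite{NF}. Separating quasi-energies by varying a parameter is also
an established device \cite{GH}. To our knowledge, the bound \eqref{upper} for
open maps and the matching law \eqref{law} are new.
(e) The results are asymptotic and give no prefactor. They cover regular states
with actions up to $\ell^{-b}$, which includes every fixed quantum number $m$.
The exponent $D+1$ is optimal for the class \eqref{map}, but individual maps
may decay more slowly. For coupled standard maps we do not decide where the
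rate lies within Eq.~\eqref{twosided}.

In summary, the exact tunneling rates of analytic quantum maps obey the WKB
estimate up to a power of $\ln(1/\hbar)$, in any dimension and for almost all
frequencies. With $D$ coupled modes the optimal power is $D+1$, and it is
attained by tunneling into resonance channels. It remains to find the true
correction for maps with a convex integrable part, where drift along resonances
is much slower, and to treat regular tori of fixed action.

\end{document}
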